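\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mbox{\sc opt}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\mc}{\textsc{Multicast}}
\newcommand{\smc}{\textsc{Sym-Multicast}}
\newcommand{\gmc}{\textsc{Gen-Multicast}}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}

\title{An Approximation Scheme for\\ Minimum-Energy Multicast in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P$ be a set of $n$ stations in the plane, and fix $\alpha\ge2$. A transmission of range $r$ costs $r^\alpha$ and is heard by every station within that range. In the minimum-energy multicast problem a source has to reach a given set of terminals, and all other stations are optional relays. The published algorithms for this problem have constant approximation factors. We give a randomized polynomial-time approximation scheme.

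The scheme also handles directional antennas, if a station pays for each sector it uses, and stations whose efficiencies differ by a bounded factor. It further yields an approximation scheme for the min-power Steiner tree problem in the plane. In three dimensions, multicast and min-power Steiner tree are known to be \textsc{apx}-hard.
\end{abstract}

\section{Introduction}

The power that a wireless station needs in order to transmit over distance $r$ is usually modeled as $r^\alpha$, where $\alpha$ lies between 2 and 6. This model led De Berg, Van Nijnatten, Sitters, Woeginger, and Wolff~\cite{BNSWW} to study tours under the distance function $|pq|^\alpha$. We study the power-assignment problems themselves, in the form in which only some of the stations have to be served. The input consists of a set $P$ of $n$ \emph{stations} in the plane, a set $R\subseteq P$ of \emph{terminals}, and a \emph{source} $s\in R$. We assign a range $\rho(p)\ge0$ to each station, at total cost $\sum_p\rho(p)^\alpha$. Station $q$ hears $p$ if $|pq|\le\rho(p)$.
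\begin{itemize}
\item In \mc$(\alpha)$, introduced by Wieselthier, Nguyen, and Ephremides~\cite{WNE}, we want a cheapest assignment under which a message from $s$ can be forwarded to every terminal.
\item In \smc$(\alpha)$, also called the min-power Steiner tree problem, a message may only be passed between two stations that hear each other.
\end{itemize}

\paragraph{\em Comparison with tours and Steiner trees}
De Berg et al.\ obtain a polynomial-time approximation scheme (PTAS) for tours that may revisit points, for all $\alpha\ge2$. They show that some optimal tour lies in the Gabriel graph, which is planar. Their argument also applies to Steiner trees with edge weights $|pq|^\alpha$, because the Steiner tree problem has a PTAS in planar graphs~\cite{BKM}.

It does not apply to multicast. One transmission serves all its receivers for the price of the farthest. So replacing a long hop by a path of Gabriel edges can increase the cost by a constant factor, and the cost of a tree depends on the direction in which it is used. Nor does Arora's dissection~\cite{Arora} apply directly. A dense chain of stations is a wire of almost no cost, and with such wires an instance can imitate an arbitrary weighted planar graph~\cite{BNSWW}.

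Optional relays add a further difficulty. The useful relays may be far from all terminals, and connecting all candidates may cost vastly more than the optimum. In planar graphs this is overcome by moving parts of a tree onto nearly shortest paths~\cite{BKM}. Here such a move can again lose a constant factor.

\paragraph{\em Previous work and our results}
Both problems are \textsc{np}-hard in the plane and \textsc{apx}-hard in three dimensions, even if $R=P$~\cite{CCPRV,Fuchs}. For \mc$(\alpha)$ with $R=P$ and $\alpha\ge2$, the minimum spanning tree is a 6-approximation~\cite{Ambuhl}, and Caragiannis, Flammini, and Moscardelli~\cite{CFM} achieve a factor of 4.2. For general $R$, Wan, C\u alinescu, and Yi~\cite{WCY} showed that an approximate Steiner tree gives a constant factor. Together with~\cite{Ambuhl,BKM} this yields $6+\eps$, which is the best factor we can extract from the literature. For \smc, Grandoni~\cite{Grandoni} gave a 1.91-approximation that works for arbitrary edge weights.

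We show that \mc$(\alpha)$ and \smc$(\alpha)$ have a randomized PTAS for every $\alpha\ge2$. Both results follow from a PTAS for a more general problem (Theorem~\ref{thm:main}), which we define in Section~\ref{sec:signals}.

In Section~\ref{sec:requests} we split a near-optimal solution into small pieces. The main step comes in Section~\ref{sec:light}. There we compute a set of transmissions that costs $O(\log n)$ times the optimum and contains good replacements for these pieces. In Section~\ref{sec:ptas} we use an arrangement of circles to turn this set into a directed Steiner tree instance of treewidth $O(\log n)$, which we solve exactly. Section~\ref{sec:applications} contains the applications.

The outline of sparsifying, contracting, and applying dynamic programming is Klein's~\cite{KleinTSP} and builds on Baker's method~\cite{Baker}. The closest recent work that we know is by Kisfaludi-Bak and Marx~\cite{KM}, who give approximation schemes for Steiner trees in geometric intersection graphs. Our splitting adapts an argument of Borchers and Du~\cite{BD}. Le~\cite{Le} constructs subset spanners one scale at a time, as we do. Within a scale we use weak coloring numbers. Bourneuf and Pilipczuk~\cite{BP} combined these with low-diameter partitions, and Eiben et al.~\cite{EKMPS} used graph sparsity to preserve small Steiner trees.

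\paragraph{\em The connection to directional antennas}
A directional antenna transmits into a circular sector~\cite{CKKKW}. Power assignment for such antennas is one of the motivations given in~\cite{BNSWW}. Our scheme only needs the covered area to be a union of boundedly many convex sets, so it works for every opening angle. A station may transmit several times and pays for each transmission. This is the analogue of allowing the salesman to revisit a city.

\section{Approximating Transmissions by Signals}
\label{sec:signals}

We begin with the general problem, and then round its transmissions to grids.

Fix $\alpha\ge2$ and $\kappa\ge1$. An instance of \gmc$(\alpha,\kappa)$ consists of $P$, $R$, and $s$ as above, with $|R|\ge2$, and a list of \emph{transmissions}. A transmission $t$ has a sender $p_t\in P$, a set $Q_t\subseteq P$ of receivers, and a cost $c_t>0$. We assume the following.
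\begin{itemize}
\item[(T1)] $Q_t=P\cap A_t$, where $A_t$ is a union of at most $\kappa$ closed convex sets and lies within distance $(\kappa c_t)^{1/\alpha}$ of $p_t$.
\item[(T2)] For any two distinct stations $p,q$, some transmission with sender $p$ and cost at most $\kappa|pq|^\alpha$ has $q$ as a receiver.
\end{itemize}
A \emph{solution} is a set of transmissions whose arcs $(p_t,q)$, $q\in Q_t$, let $s$ reach all terminals. We write $\opt$ for the minimum total cost of a solution. The sets $A_t$ are needed only in the analysis. We count operations on real numbers at unit cost.

Throughout, $\eta>0$ is a sufficiently small constant. Constants hidden in $O(\cdot)$ depend only on $\alpha$ and $\kappa$. Those in $O_\eta(\cdot)$ may also depend on $\eta$. Let $L=\lceil\log_2n\rceil$, and call $w(pq)=|pq|^\alpha$ the \emph{weight} of the pair $pq$.

\begin{lemma}\label{lem:tree}
Any set of stations in a disk of radius $\rho$ has a spanning tree of weight $O(\rho^\alpha)$.
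\end{lemma}
\begin{proof}
Every finite subset of the unit square has a tour whose squared edge lengths sum to at most~4 \cite[Problem~57]{Newman}. So our stations have a tour with $\sum|e|^2\le16\rho^2$. Every edge satisfies $|e|^\alpha\le(2\rho)^{\alpha-2}|e|^2$.
\end{proof}

To \emph{link} $p$ and $q$ means to take the transmissions of (T2) in both directions, at cost $O(w(pq))$. To link a set of stations means to link the edges of its minimum spanning tree. This makes the stations mutually reachable. By Lemma~\ref{lem:tree} it costs $O(\rho^\alpha)$ if they lie in a disk of radius~$\rho$.

Let $G$ be the Delaunay graph of $P$, with degeneracies resolved by a slight perturbation. It is planar, and any two stations $p,q$ are joined in $G$ by a path of Euclidean length at most $3|pq|$~\cite{KG}. We fix such a path and call it the \emph{route} of $pq$. Its weight is at most $3^\alpha w(pq)$. Let $d$ be the shortest-path metric of $G$ under $w$. Then $d(p,q)=O(w(pq))$, and $p$ and $q$ can be made mutually reachable at cost $O(d(p,q))$.

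Compute a 2-approximate Steiner tree $T$ for $R$ in $G$, and let $W$ be its weight.

\begin{lemma}\label{lem:W}
$W=\Theta(\opt)$.
\end{lemma}
\begin{proof}
Linking the edges of $T$ gives a solution of cost $O(W)$. Conversely, for each transmission $t$ of an optimal solution, $Q_t\cup\{p_t\}$ has a spanning tree of weight $O(c_t)$. The routes of the edges of all these trees connect $R$ in $G$.
\end{proof}

For a transmission $t$, round $c_t$ up to a power $c$ of $1+\eta$, its \emph{class}, and put $r=(\kappa c)^{1/\alpha}$. For each class we fix a grid of half-open square cells of side $\eta^2r$. The \emph{signal} of $t$ consists of the class $c$, the cell containing $p_t$ (the sender cell), and the set of cells meeting $Q_t$ (the receiver cells). All stations in the sender cell are senders of the signal, and all stations in the receiver cells are its receivers. The \emph{price} of the signal is $(1+C\eta)c$, for a sufficiently large constant $C=O(1)$.

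A cell within distance $\eta r$ of the boundary of $A_t$ is a \emph{rim cell} of $t$. This boundary is covered by at most $\kappa$ closed curves of length at most $2\pi r$ each, so there are $O(\eta^{-3})$ rim cells. Linking the stations of one cell costs $O((\eta^2r)^\alpha)=O(\eta^4c)$. Hence
\begin{equation}\label{eq:rim}
\text{linking the stations within each rim cell of $t$ costs $O(\eta c)$ in total.}
\end{equation}

\begin{lemma}\label{lem:realize}
For each signal we can find transmissions, of total cost at most its price, that let every sender reach every receiver.
\end{lemma}
\begin{proof}
Take a transmission $t$ with this signal. Link the stations of the sender cell. Also link the stations of each cell that contains both a station in $Q_t$ and a station outside $Q_t$. Such a cell meets the boundary of $A_t$, so~\eqref{eq:rim} applies.
\end{proof}

We may therefore build solutions from signals. A link $pq$ made of two signals still has price $O(w(pq))$. We will often use two facts.
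\begin{itemize}
\item Any two stations $p,q$ of a signal of price $c$ satisfy $|pq|=O(c^{1/\alpha})$, and thus $d(p,q)=O(c)$.
\item A disk of radius $O(c^{1/\alpha})$ contains stations of only $O_\eta(1)$ signals of class $c$.
\end{itemize}

The \emph{signal graph} has a node for each station and each signal, with arcs from the senders to the signal and from the signal to its receivers. For $x\in P$ and $Y\subseteq P$, let $\val(x,Y)$ be the minimum price of a set of signals that lets $x$ reach all of $Y$. This is a directed Steiner tree problem in the signal graph. For bounded $|Y|$, the Dreyfus--Wagner dynamic program~\cite{DW} solves it in polynomial time.

Finally, let $c_0=\eta W/n$, and call a signal \emph{tiny} if its price is less than $c_0$.

\section{Splitting a Solution into Small Requests}
\label{sec:requests}

In this section we show that a near-optimal solution consists of signals from a short list and of pieces that each connect a bounded number of stations. The short list accounts for transmissions that gain much from serving many terminals at once.

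Root $T$ at $s$. For $p\in V(T)\setminus\{s\}$ let $\mu(p)$ be the weight of the edge to its parent, and let $\mu(p)=0$ for all other stations. Thus $\mu(P)=W$. A signal of class $c$ is \emph{heavy} if the values $\mu(q)$ of its receivers sum to at least $(\eta r)^\alpha$, where $r=(\kappa c)^{1/\alpha}$. In every nonempty cell of every grid we fix one station as its \emph{representative}. The \emph{anchors} are the vertices of $T$ and the representatives of the sender and receiver cells of all heavy signals. In particular, terminals are anchors.

\begin{lemma}\label{lem:anchors}
\begin{itemize}
\item[(a)] There are $O_\eta(W/c)$ heavy signals of class $c$. The heavy signals that are not tiny have total price $O_\eta(LW)$.
\item[(b)] The anchors have a Steiner tree of weight $O_\eta(LW)$ in $G$.
\item[(c)] A set of anchors with pairwise $d$-distances greater than $\Delta$ has size $O_\eta(1+W/\Delta)$.
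\end{itemize}
\end{lemma}
\begin{proof}
(a) Each station is a receiver of $O_\eta(1)$ signals of class $c$, which gives the first claim. Heavy signals have class $O_\eta(W)$, so those that are not tiny fall into $O_\eta(L)$ classes.

(b) A heavy signal has a receiver in $V(T)$. If its class is $c$, its $O_\eta(1)$ anchors are therefore within $d$-distance $O(c)$ of $V(T)$. Connect each anchor to $T$ by a shortest path. Anchors of tiny signals contribute $O(nc_0)$, and the others contribute $O_\eta(LW)$ by~(a).

(c) An anchor at distance more than $\Delta/4$ from $V(T)$ belongs to a heavy signal of class $\Omega(\Delta)$. Summing~(a) over these classes gives $O_\eta(W/\Delta)$ such anchors. Move each remaining anchor of the set to a nearest vertex of $T$. The resulting vertices are more than $\Delta/2$ apart and lie on a closed walk of weight $2W$. So there are at most $1+4W/\Delta$ of them.
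\end{proof}

A \emph{request} is a pair $(x,Y)$ of an anchor $x$ and a set $Y$ of anchors. A set of signals \emph{serves} it if it lets $x$ reach all of $Y$.

\begin{lemma}\label{lem:requests}
There is a constant $k=O_\eta(1)$ such that every instance has a set $\B$ of heavy signals and a list of requests $(x_i,Y_i)$ with $|Y_i|\le k$ satisfying the following.
\begin{itemize}
\item[(i)] $\B$, together with any set of signals that serves all the requests, is a solution.
\item[(ii)] The price of $\B$ plus $\sum_i\val(x_i,Y_i)$ is at most $\opt+O(\eta W)$.
\end{itemize}
\end{lemma}
\begin{proof}
A \emph{use} of a signal consists of one of its senders and some of its receivers. It provides the arcs between them and is charged the full price.

\smallskip\noindent\textbf{Step 1: few receivers per use.}
Order the transmissions of an optimal solution so that each sender has been reached before it transmits. The \emph{children} of $t$ are the stations other than $s$ that are first reached by $t$. By optimality, every transmission has a child.

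Consider a transmission $t$ of class $c$, and let $r=(\kappa c)^{1/\alpha}$. We replace $t$ by a use of its signal, from the representative of the sender cell to the representatives of the receiver cells. If the signal is heavy, the use also includes all terminals among its receivers. We add the following links.
\begin{enumerate}
\item We link $p_t$ to the representative of its cell, and we link the stations within each rim cell. By~\eqref{eq:rim} this costs $O(\eta c)$.
\item Let $q$ be a child of $t$ that lies in no rim cell and is the sender of a transmission $t'$ of the solution. We link $q$ to the representative of its cell. Since $t'$ comes after $t$, its children lie outside $A_t$, and hence at distance more than $\eta r$ from $q$. So $\kappa c_{t'}\ge(\eta r)^\alpha$, and the link costs $O((\eta^2r)^\alpha)=O(\eta c_{t'})$. Each $t'$ is charged at most once.
\item If the signal is not heavy, we link each station of $Q_t\cap V(T)$ other than $s$ to its parent in $T$. These edges have total weight less than $(\eta r)^\alpha=O(\eta c)$, so each is shorter than $\eta r$. Following them upward from a terminal in $Q_t$, we arrive at $s$ or at a station of $Q_t$ whose parent is outside $A_t$. Such a station lies in a rim cell.
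\end{enumerate}
Now every child of $t$ that is a terminal or a sender in the solution can be reached from $p_t$ or from $s$. By induction along the order, $s$ reaches all terminals. The total price is $\opt+O(\eta W)$.

We regard a link as two uses with one receiver each. Let $\B$ be the set of heavy signals that replaced transmissions. Their uses involve only anchors. Every other use has at most $b=O_\eta(1)$ receivers, where $b\ge2$.

Among the arcs of all uses choose an arborescence that is rooted at $s$, contains $R$, and has only terminals as leaves. Delete the arcs of the uses that define $\B$. At each anchor, detach the incoming arc from the outgoing arcs. We obtain trees whose roots and leaves are anchors, and every use belongs to at most one of them. If each root reaches the leaves of its tree, then together with $\B$ we have a solution.

\smallskip\noindent\textbf{Step 2: few leaves per tree.}
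Consider one of these trees. Replace each station that sends several uses by a binary tree of copies of itself, joined at price zero. Then each node has at most $b$ children, and they are served by a single use or for free. A node is \emph{branching} if it has at least two children. The \emph{rank} of a node is the number of its proper ancestors that are branching.

Let $h=\lceil1/\eta\rceil$, and choose a residue modulo $h$ uniformly at random. Cut the tree at each inner node whose parent is branching and whose rank has this residue. Every resulting subtree has at most $k=b^h$ leaves. From each cut node $v$ descend to a leaf $\ell(v)$ of the uncut tree, choosing a uniformly random child at each step. Link consecutive stations on this path.

A step from a node $u$ costs at most a constant times the price of the use at $u$. For each $i\ge0$, at most one node $v$ on the path from the root to $u$ has a branching parent and a rank that is smaller than that of $u$ by $i$. This node is cut with probability at most $1/h$. If it is, its descent passes through $u$ with probability at most $2^{-i}$. So the expected price of the new links is $O(1/h)$ times the price of the tree. Fix an outcome that is no worse.

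Each subtree defines a request from its root to its leaves, where every cut node $v$ is replaced by the anchor $\ell(v)$. The subtree and the descents of its cut nodes serve this request. Each descent is needed by two subtrees, which proves~(ii). If all requests are served, then by induction from the top the root of the uncut tree reaches every $\ell(v)$ and every leaf. This proves~(i).
\end{proof}

\section{A Light Set of Signals}
\label{sec:light}

We do not know the requests of Lemma~\ref{lem:requests}, and taking an optimal solution for every possible request would be far too expensive. We show that a request can be cut into a few pieces, each of which lives in one of a small number of sets of bounded size. We use three known results, all of which come with polynomial-time algorithms.
\begin{itemize}
\item[(K1)] \emph{Subset spanners}~\cite{KleinSpanner}. For any vertex set $X$, an edge-weighted planar graph has a subgraph that preserves distances within $X$ up to a factor of~2 and whose weight is at most a constant times that of a minimum Steiner tree for $X$.
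\item[(K2)] \emph{Low-diameter partitions}~\cite{KPR,FT}. For any $\Delta>0$, there is a random partition of the vertices of $G$ into parts of $d$-diameter at most $\Delta$ such that each edge $e$ joins different parts with probability $O(w(e)/\Delta)$. By passing to components we may assume that the parts are connected in $G$.
\item[(K3)] \emph{Weak coloring numbers}~\cite{Zhu,Dvorak,GKRSS}. Given a linear order on the vertices of a graph $J$, a vertex $u$ is \emph{weakly $g$-reachable} from $v$ if $u$ is the smallest vertex on some path from $v$ to $u$ with at most $g$ edges. Suppose that $|E(M)|\le\gamma|V(M)|$ for every simple graph $M$ that has a subdivision in $J$ whose paths have at most $2g+1$ edges. Then there is an order in which at most $f(g,\gamma)$ vertices are weakly $g$-reachable from any vertex, for a fixed function $f$.
\end{itemize}

Our set $\C$ contains all heavy signals that are not tiny. It also contains links for the edges of a subset spanner for the anchors. By Lemma~\ref{lem:anchors}, these have total price $O_\eta(LW)$.

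The rest of $\C$ is constructed scale by scale. The requests of Lemma~\ref{lem:requests} have value $O(W)$. Those of value at least $c_0$ therefore have their value in $(c/2,c]$ for one of $O_\eta(L)$ powers of two $c$, where $c_0\le c=O(W)$. Fix such a $c$, and put
\[
\Delta=\eta c/k .
\]
Partition $G$ by (K2), and choose one station in each part as its \emph{portal}.

Contracting the parts gives a planar graph. A signal of large price, however, may pass over a part that is far from all the stations it connects. We record such passages by extra edges. Take a grid of side $\Delta^{1/\alpha}$ and choose one station, a \emph{post}, in each nonempty cell. Write $\bar p$ for the post in the cell of $p$. A \emph{jump} is a pair of posts at Euclidean distance at most $C'c^{1/\alpha}$. Here $C'=O(1)$ is so large that $\bar p=\bar q$ or $\bar p\bar q$ is a jump whenever $p$ and $q$ belong to a common signal of price at most $c$. The route of a jump stays within distance $O(c^{1/\alpha})$ of its posts, so it meets the routes of only $O_\eta(1)$ other jumps.

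Let $g=O_\eta(1)$ be a constant that we fix in the proof of Lemma~\ref{lem:serve}. The graph $J$ has the parts as vertices. Two parts are adjacent if an edge of $G$ joins them, or if they contain the two posts of a jump whose route meets at most $g$ parts. The graph $J$ need not be planar, but (K3) applies to it.

\begin{lemma}\label{lem:wcol}
We can order the parts so that only $O_\eta(1)$ parts are weakly $g$-reachable in $J$ from any one part.
\end{lemma}
\begin{proof}
Let $M$ have a subdivision in $J$ whose paths have at most $2g+1$ edges. For every edge of $J$ fix an edge of $G$ or a jump that witnesses it. Let $e$ be an edge of $M$. Its \emph{own} objects are the parts on its path, including the two ends, and the jumps that witness edges of its path. Its \emph{foreign} objects are the other parts that meet the route of an own jump, and the other jumps whose routes do so. There are $O_\eta(1)$ own and foreign objects.

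Mark each part and each jump independently with probability $1/2$. Keep $e$ if all its own objects are marked and none of its foreign objects is. This happens with probability $2^{-O_\eta(1)}$.

The own parts of a kept edge $e$, its witnessing edges, and the routes of its own jumps form a connected subgraph of $G$. This subgraph contains a path between the two end parts of $e$ whose interior avoids both of them. The path meets no marked part other than own parts of $e$.

The paths of two kept edges $e,e'$ are internally disjoint. Indeed, an inner part of $e$ is marked and is not an own part of $e'$, so the path of $e'$ avoids it, and vice versa. An own jump of $e$ is marked and is not an own jump of $e'$, so its route avoids the routes of the own jumps of $e'$.

Hence the kept edges, on the marked vertices of $M$, form a minor of the planar graph $G$. There are at most $3|V(M)|$ of them. Taking expectations gives $|E(M)|=O_\eta(|V(M)|)$, and we apply (K3).
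\end{proof}

Let $X$ be a maximal set of anchors with pairwise $d$-distances greater than $\Delta$. For $x\in X$, let $\Lambda(x)$ consist of $x$ and the portals of all parts that are weakly $g$-reachable from the part of $x$. For all $x\in X$, $u\in\Lambda(x)$, and $Y\subseteq\Lambda(x)$ with $\val(u,Y)\le2c$, we add to $\C$ a cheapest set of signals that lets $u$ reach $Y$.

Lemma~\ref{lem:anchors}(c) gives $|X|=O_\eta(W/c)$, and Lemma~\ref{lem:wcol} gives $|\Lambda(x)|=O_\eta(1)$. So this step takes polynomial time and adds price $O_\eta(W)$ per scale.

\begin{lemma}\label{lem:serve}
Let $(x,Y)$ be a request with $|Y|\le k$ and $c/2<\val(x,Y)\le c$. The cheapest subset of $\C$ that serves it has expected price at most $(1+O(\eta))\val(x,Y)$.
\end{lemma}
\begin{proof}
We have $d(x,y)=O(c)$ for every $y\in Y$, so the subset spanner always serves the request at price $O(kc)$. It thus suffices to achieve price $\val(x,Y)+O(\eta c)$ with probability at least $1-\eta/k$.

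Let $\tau$ be an optimal arborescence for the request in the signal graph, with all leaves in $Y$. Call $x$ and the members of $Y$ the \emph{ends}. For each end $u$ choose $u'\in X$ with $d(u,u')\le\Delta$. Two stations are \emph{neighbors} if they are adjacent in $\tau$ to the same signal. Each signal is adjacent to at most $k+1$ stations.

\smallskip\noindent\textbf{Step 1: mapping $\tau$ into $J$.}
We collect paths of $G$, and we assign some of them to stations of $\tau$.
\begin{itemize}
\item To each end $u$ we assign a shortest path from $u$ to $u'$.
\item If $p$ and $q$ are neighbors through a signal of price at most $\Delta$, we assign the route of $pq$ to both of them.
\item If the price exceeds $\Delta$, we assign the route of $p\bar p$ to $p$ and the route of $q\bar q$ to $q$. We also collect the route of $\bar p\bar q$, without assigning it.
\end{itemize}
At most $c/\Delta=O_\eta(1)$ signals of $\tau$ have price above $\Delta$. So the collected paths form a connected subgraph of $G$ of weight $O_\eta(c)$, which does not depend on the random partition. By (K2) it meets $O_\eta(1)$ parts in expectation. By Markov's inequality there is a constant $g=O_\eta(1)$, the same for all requests, such that it meets at most $g$ parts with probability at least $1-\eta/k$. Assume from now on that this happens.

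For a station $p$ of $\tau$, let $\Phi(p)$ be the set of parts that meet a path assigned to $p$. Each such path contains $p$ and has weight $O(\Delta)$. So $\Phi(p)$ is connected in $J$, and the portals of its parts are within $d$-distance $O(\Delta)$ of $p$. If $p$ and $q$ are neighbors, then $\Phi(p)$ and $\Phi(q)$ intersect or are adjacent in $J$. The union of all sets $\Phi(p)$ has at most $g$ elements.

\smallskip\noindent\textbf{Step 2: cutting $\tau$.}
To \emph{cut} at a station means to give each adjacent signal its own copy of that station. Cutting divides $\tau$ into subtrees, which we call pieces. An end is \emph{open} until we cut at it. Every station at which we cut receives a portal as its \emph{label}.

As long as some piece has a nonempty set $U$ of open ends, we do the following. Let $S$ consist of $U$ and all stations on the undirected paths of $\tau$ between members of $U$. We have not yet cut at any station of $S$. Let $Z$ be the smallest part in $\bigcup_{p\in S}\Phi(p)$, and choose $p\in S$ with $Z\in\Phi(p)$. Cut at $p$, and label it with the portal of $Z$. The union is connected in $J$, has at most $g$ elements, and contains the part of $u'$ for each $u\in U$. Therefore
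\begin{equation}\label{eq:label}
\text{the label of $p$ belongs to $\Lambda(u')$ for every $u\in U$.}
\end{equation}

Each cut either closes an end or separates two open ends. So we make at most $2k+1$ cuts. This bound does not depend on $g$, which is why we can afford a detour of $O(\Delta)$ at every cut. Since $\tau$ has at most $k$ leaves, the cuts create $O(k)$ pieces and $O(k)$ copies of stations in total.

Consider a final piece and the cut that created it. Let $u$ be a member of the set $U$ of that cut. Then $u$ was an open end of every earlier piece that contained the final piece. By~\eqref{eq:label}, all labels on the final piece belong to the single set $\Lambda(u')$.

\smallskip\noindent\textbf{Step 3: replacing the pieces.}
The root and the leaves of each final piece are labeled. Join each of them to its label by links of price $O(\Delta)$. The piece then lets the label of its root reach the labels of its leaves. The extended pieces have total price
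\[
\val(x,Y)+O(k\Delta)=\val(x,Y)+O(\eta c)\le2c .
\]
By construction, $\C$ contains a replacement of no larger price for each of them. Together, the replacements let the label of $x$ reach the labels of all members of $Y$.

It remains to join each end $u$ to its label in both directions. By~\eqref{eq:label} this label lies in $\Lambda(u')$, and it is within $d$-distance $O(\Delta)$ of $u'$. So $\C$ connects it with $u'$ in both directions at price $O(\Delta)$. The subset spanner does the same for $u'$ and $u$. This adds $O(k\Delta)=O(\eta c)$ in total.
\end{proof}

A request of value less than $c_0$ is served optimally by tiny signals. Lemmas~\ref{lem:requests} and~\ref{lem:serve} thus give the result of this section.

\begin{corollary}\label{cor:light}
In randomized polynomial time we can compute a set $\C$ of signals of total price $O_\eta(LW)$ such that the cheapest solution consisting of signals of $\C$ and tiny signals has expected price at most $\opt+O(\eta W)$.
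\end{corollary}

\section{A PTAS for \gmc$(\alpha,\kappa)$}
\label{sec:ptas}

We now fix $\C$ and let $F$ be a cheapest solution consisting of signals of $\C$ and tiny signals. We reduce the task of competing with $F$ to a directed Steiner tree problem of treewidth $O_\eta(L)$. First we enclose the signals in disks whose circles have few crossings. Then we cut the arrangement of these circles into slices.

For each integer $j$ and each point of $2^j\mathbb Z^2$, we take a disk of \emph{level} $j$ with this center and a radius between $2\cdot2^j$ and $3\cdot2^j$. Every set of diameter at most $2^j$ lies in a disk of level $j$. A point lies in $O(1)$ disks of each level. A circle of level $j$ meets $O(2^i)$ disks of level $j-i$, for $i\ge0$, and $O(1)$ disks of each higher level.

We will use only $O_\eta(L)$ levels, and only disks that contain a station. We choose the radii so that no two circles are tangent, no three share a point, and none passes through a station. For a set $\D$ of disks, $\|\D\|$ denotes the sum of the $\alpha$-th powers of their radii.

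Choose $j_0$ with $2^{j_0}=\Theta(c_0^{1/\alpha})$ such that the stations of any tiny signal lie in a disk of level $j_0$. To each signal of $\C$ of price $c\ge c_0$ we assign a \emph{host}: a disk of level at least $j_0$ and radius $\Theta(c^{1/\alpha})$ that contains all its stations. A disk hosts $O_\eta(1)$ signals. All prices are $O_\eta(LW)$, so the hosts lie in $O_\eta(L)$ consecutive levels starting at $j_0$.

We also declare some disks to be \emph{beads}. A bead of radius $\rho$ hosts one new signal of price $\Theta(\rho^\alpha)$, whose senders and receivers are all stations in the bead. Lemma~\ref{lem:realize} holds for this signal by Lemma~\ref{lem:tree}. Beads play the role that patching plays in~\cite{Arora}.

\begin{lemma}\label{lem:beads}
We can compute a set $\D$ of hosts and beads with $\|\D\|=O_\eta(LW)$ such that each circle crosses $O_\eta(L)$ others, and such that the signals hosted by $\D$ contain a solution $F'$ whose price exceeds that of $F$ by at most $O(\eta W)$.
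\end{lemma}
\begin{proof}
Start with all hosts, and make all $O(n)$ disks of level $j_0$ beads. These beads contribute $O(nc_0)=O(\eta W)$. Let $m=2^\lambda$ be a parameter. Go through the levels from the top. For each host or bead of level $j\ge j_0+\lambda$, make every disk of level $j-\lambda$ that meets its circle a bead. There are $O(m)$ of these. Since $\alpha\ge2$,
\[
\|\text{beads}\|\le O(\eta W)+O(1/m)\cdot\bigl(\|\text{hosts}\|+\|\text{beads}\|\bigr).
\]
We have $\|\text{hosts}\|=O_\eta(LW)$, so a suitable $m=O_\eta(L)$ gives $\|\text{beads}\|=O(\eta W)$.

Now delete every disk that is contained in a bead of higher level, and let $\D$ be the remaining disks. Each deleted disk lies in a bead of $\D$. So the signals of the beads of $\D$, of total price $O(\eta W)$, can replace all tiny signals and all signals whose hosts were deleted. This gives $F'$.

Suppose that a circle of level $j$ in $\D$ crosses the circle of a disk $D'\in\D$ of level at most $j-\lambda-3$. The diameter of $D'$ is less than $2^{j-\lambda}$, so $D'$ lies in a disk of level $j-\lambda$. That disk contains a station and meets the larger circle, so it was made a bead. Then $D'$ would have been deleted. Hence each circle crosses $O(m)$ circles of lower level and $O_\eta(L)$ other circles.
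\end{proof}

Let $\Gamma$ be the arrangement of the circles of $\D$. Its vertices are the crossings and one extra point on each circle, and its edges are the arcs between them. Let $\Gamma^*$ be the dual graph, whose nodes are the faces. It is connected and planar even if $\Gamma$ is disconnected. The \emph{depth} of a face is its distance in $\Gamma^*$ from the unbounded face.

Let $K\ge2$ be an integer and $a\in\{1,\dots,K\}$. Consider an integer $j\ge1$ with $j\equiv a\pmod K$, and a component $Z$ of the subgraph of $\Gamma^*$ induced by the faces of depth at least $j$. The edges of $\Gamma$ between $Z$ and the other faces form a nonempty subgraph with even degrees, so they contain a cycle. Both $Z$ and its complement are connected in $\Gamma^*$. Hence they are the two sides of this cycle, and there are no further edges between them. We call the cycle the \emph{fence} of $Z$, and we call $Z$ its inside. An edge of this fence separates faces of depths $j-1$ and $j$. So each edge of $\Gamma$ lies on a fence for at most one value of $a$.

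At most four faces meet at a vertex of $\Gamma$. Hence the faces that touch a fence from the inside have depth $j$ or $j+1$. Since $K\ge2$, this has the following consequence.
\begin{equation}\label{eq:walk}
\text{A walk that follows a fence closely on its inside crosses no fence.}
\end{equation}

For $D\in\D$, let $\nu(D)$ be the number of vertices on its circle that lie on fences. We say that $D$ is \emph{cut} if $\nu(D)>0$. The faces in $D$ induce a connected subgraph of $\Gamma^*$. Delete from it the duals of the edges of all fences that meet the circle of $D$. The resulting components are the \emph{fragments} of $D$. An uncut disk has one fragment.

\begin{lemma}\label{lem:fragments}
A cut disk $D$ has at most $\nu(D)$ fragments.
\end{lemma}
\begin{proof}
We first show that every fragment has a face that borders an edge of the circle. Suppose that a fragment $\varphi$ has none. A shortest path from $\varphi$ to the unbounded face must then leave $\varphi$ by crossing, from the inside, a fence that meets the circle. Follow this fence on its inside. By~\eqref{eq:walk} and our assumption, we never leave $\varphi$. But we arrive at a vertex of the circle, and every face at such a vertex borders an edge of the circle. This is a contradiction.

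Now walk along the inside of the circle. We visit all fragments, and we change fragments only when we pass a vertex that lies on a fence.
\end{proof}

For a vertex $v$ of $\Gamma$, take the smallest disk of $\D$ whose circle contains $v$. Let $\sigma(v)$ be its radius and $\pi(v)$ a station in it. To \emph{buy the fences} means to link $\pi(u)$ and $\pi(v)$ for every fence edge $uv$. Afterwards the stations $\pi(v)$ of any one fence are mutually reachable.

The node-weighted digraph $N_a$ has the following nodes.
\begin{itemize}
\item Each station and each fence is a node of weight zero.
\item Each signal hosted by an uncut disk of $\D$ is a node whose weight is its price. It has arcs from its senders and to its receivers.
\item Each fragment of a cut disk of radius $\rho$ is a node of weight $C''\rho^\alpha$. It is joined in both directions to the stations in its faces. It is also joined in both directions to each fence that meets the circle of the disk and has an edge bordering the fragment.
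\end{itemize}
The constant $C''=O(1)$ is large enough to pay for linking all stations within distance $3\rho$ of the center of the disk. These include $\pi(v)$ for every vertex $v$ on its circle. So any subgraph of $N_a$ in which $s$ reaches $R$ can be turned into a solution. The cost of this solution is at most the weight of the subgraph plus the cost of buying the fences. Let $z_a$ be the minimum of this sum.

\begin{lemma}\label{lem:average}
For a suitable $K=O_\eta(L)$, some $z_a$ is at most $(1+\eta)$ times the price of $F'$, plus $\eta W$.
\end{lemma}
\begin{proof}
Choose $a$ uniformly at random. The link for an edge $uv$ costs $O(|uv|^\alpha+\sigma(u)^\alpha+\sigma(v)^\alpha)$. The edges on a circle of radius $\rho$ satisfy $\sum|uv|^\alpha\le(2\pi\rho)^\alpha$. Charge each crossing to the larger of its two circles. Then the vertices charged to a circle of radius $\rho$, together with its extra vertex, satisfy
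\[
\sum\sigma(v)^\alpha=\sum_{i\ge0}O\bigl(2^i(2^{-i}\rho)^\alpha\bigr)=O(\rho^\alpha).
\]
Degrees are at most four, so the links for all edges of $\Gamma$ cost $O(\|\D\|)$. Buying the fences therefore costs $O_\eta(LW/K)$ in expectation.

We now turn $F'$ into a subgraph of $N_a$. Take all nodes of weight zero and all signals of $F'$ with uncut hosts. For every cut disk $D$ that hosts a signal of $F'$, take all fragments of $D$. If two adjacent faces in $D$ belong to different fragments, then both fragments are joined to the fence between them. So all stations in $D$ become mutually reachable, and $s$ reaches $R$.

By Lemma~\ref{lem:fragments}, the fragments of $D$ weigh $O(\nu(D))$ times the price of the hosted signal. A vertex lies on a fence with probability at most $4/K$, so the expectation of $\nu(D)$ is $O_\eta(L/K)$ by Lemma~\ref{lem:beads}. The lemma follows by taking $K$ to be a sufficiently large multiple of $L$.
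\end{proof}

\begin{lemma}\label{lem:tw}
We can compute a tree decomposition of width $O_\eta(L)$ of the underlying graph of $N_a$.
\end{lemma}
\begin{proof}
Form a graph $\Gamma'$ from $\Gamma^*$ as follows. Delete the duals of all fence edges. For each fence add a node that is adjacent to all faces bordering an edge of that fence.

Let $Z$ be the inside of a fence at depth $j$. Its \emph{slice} is obtained from $\Gamma^*$ by contracting the complement of $Z$, and by contracting the inside of each fence at depth $j+K$ within $Z$. We identify each contracted node with the node of the corresponding fence, and we call the first one the root. There is one more slice, which is obtained by contracting the insides of the fences at depth $a$. Its root is the unbounded face. The slices are planar. Their union is $\Gamma'$, and they are glued at single fence nodes in the pattern of a tree.

Each slice has a breadth-first spanning tree in which every root path consists of at most $K$ faces and at most two fence nodes, the latter only at its ends. A planar graph with a rooted spanning tree has a tree decomposition in which each bag is a union of at most three root paths: triangulate the graph and use the dual tree of the non-tree edges~\cite{Eppstein}. Joining these decompositions at the fence nodes gives a tree decomposition of $\Gamma'$.

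The \emph{region} of a fragment of a disk $D$, cut or not, consists of its faces and of the adjacent fence nodes whose fences avoid the circle of $D$. Such fences lie in the interior of $D$. Regions are connected in $\Gamma'$. By~\eqref{eq:walk}, all faces along a fence in the interior of $D$ belong to the same fragment of $D$. Every point of the plane lies in $O_\eta(L)$ disks, so every node of $\Gamma'$ lies in $O_\eta(L)$ regions.

A step between two consecutive faces of a root path crosses one circle and no fence. It therefore enters at most one new region. So each root path, and hence each bag, meets $O_\eta(L)+O(K)=O_\eta(L)$ regions.

Give each signal node of $N_a$ the region of its host, each fragment node its own region, and each fence node the region consisting of itself. Replace each bag by the $O_\eta(L)$ nodes whose regions meet it. Each node then occurs in a subtree, because its region is connected. A fragment and a fence that are adjacent in $N_a$ occur in a common bag, because their regions are adjacent in $\Gamma'$.

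Finally, consider a station $p$. The regions of all its neighbors in $N_a$ contain the face in which $p$ lies. So these neighbors occur in a common bag. We attach to this bag a copy of it with $p$ added.
\end{proof}

\begin{lemma}\label{lem:dp}
Given a node-weighted digraph and a tree decomposition of width $\omega$, a minimum-weight arborescence rooted at $s$ that contains $R$ can be found in time $2^{O(\omega)}$ times a polynomial.
\end{lemma}
\begin{proof}
A subgraph containing $s$ is an arborescence rooted at $s$ exactly if it is weakly connected, $s$ has in-degree~0, and all its other nodes have in-degree~1. Add $s$ to every bag, and run the usual dynamic program on a nice tree decomposition in which each arc is introduced once. A partial solution is described by the set $X$ of chosen bag nodes, their in-degrees so far, and the partition $\Pi$ of $X$ into weak components. There are $2^{O(\omega)}$ choices for $X$ and the in-degrees. Once these are fixed, a completion with matching degrees, each of whose components meets $X$, gives a solution exactly if the join of its partition $\Pi'$ with $\Pi$ has one block.

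Bodlaender, Cygan, Kratsch, and Nederlof~\cite{BCKN} reduce any family of weighted partitions of $X$ to at most $2^{|X|-1}$ members while preserving, for every $\Pi'$, the minimum weight of a member whose join with $\Pi'$ has one block. Their running time is polynomial in $2^{|X|}$ and the size of the family. Applying this reduction after every step keeps all tables at size $2^{O(\omega)}$.
\end{proof}

Our main result follows by combining these lemmas.

\begin{theorem}\label{thm:main}
For all fixed $\alpha\ge2$, $\kappa\ge1$, and $\eps>0$, there is a randomized polynomial-time algorithm for \gmc$(\alpha,\kappa)$ that always returns a solution, and the expected cost of this solution is at most $(1+\eps)\opt$.
\end{theorem}
\begin{proof}
Compute $\C$ by Corollary~\ref{cor:light} and $\D$ by Lemma~\ref{lem:beads}. There are $O_\eta(nL)$ disks, so $\Gamma$ and the digraphs $N_a$ have polynomial size. By Lemmas~\ref{lem:tw} and~\ref{lem:dp}, we can solve each of the $K$ Steiner problems in polynomial time, because $2^{O_\eta(L)}=n^{O_\eta(1)}$. Return the cheapest of the resulting solutions.

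By Lemmas~\ref{lem:beads} and~\ref{lem:average}, its cost is at most $(1+\eta)$ times the price of $F$, plus $O(\eta W)$. By Corollary~\ref{cor:light} and Lemma~\ref{lem:W}, the expectation of this bound is at most $(1+O(\eta))\opt$. We take $\eta$ to be a sufficiently small multiple of $\eps$.
\end{proof}

The excess over $\opt$ is nonnegative. So by Markov's inequality, the best of $i$ independent runs costs at most $(1+2\eps)\opt$ with probability at least $1-2^{-i}$.

\section{The Approximability of \mc\ and \smc}
\label{sec:applications}

It remains to express the problems of the introduction as instances of \gmc.

\begin{theorem}
\mc$(\alpha)$ has a randomized PTAS for every $\alpha\ge2$. This remains true if the costs of each station are multiplied by its own factor from a fixed interval $[1,\kappa]$. It also remains true if stations transmit into sectors of a prescribed opening angle and pay for each sector they use.
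\end{theorem}
\begin{proof}
For omnidirectional antennas we list, for all distinct $p,q\in P$, the disk of radius $|pq|$ around $p$. A station needs only the largest of its disks, so solutions correspond to range assignments.

A sector with apex $p$ can be rotated and shrunk, without losing receivers, until its first bounding ray and its arc each contain a station other than $p$. So $O(n^3)$ sectors suffice. Each of them is a union of two convex sets. In all cases (T1) and (T2) hold with the constant $\max\{2,\kappa\}$, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{theorem}
\smc$(\alpha)$ has a randomized PTAS for every $\alpha\ge2$.
\end{theorem}
\begin{proof}
The \emph{power} of a vertex in a tree is the largest weight of an incident edge, and the power of the tree is the sum of these values. We seek a tree of minimum power that contains $R$. We first split an optimal tree into small subtrees, in the manner of~\cite{ACMPTZ,Grandoni}. Fix an integer $b\ge2$ and root the tree at $s$.

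At each vertex, sort the edges to the children by decreasing weight and divide them into consecutive blocks of $b$ edges, of which the last may be smaller. Give each block after the first its own copy of the vertex. The power of such a copy is at most the average weight in the preceding block. The weight of a tree is at most its power, so the total power grows by a factor of at most $1+1/b$.

Now every vertex has at most $b$ children. Choose a residue modulo $b$. At each vertex whose depth has this residue, detach the edge to the parent from the edges to the children. This adds at most the power of the vertex. For the best residue, the total power again grows by a factor of at most $1+1/b$. Each resulting tree has at most $B=b^{b+1}$ vertices.

For every tree on between 2 and $B$ stations and every vertex $p$ of it, create a transmission. Its sender is $p$, its receivers are the vertices of the tree, and its cost is the power of the tree. Single points are convex, so (T1) and (T2) hold with $\kappa=B^\alpha$. The new instance has polynomial size, and we have just shown that its optimum is at most $(1+1/b)^2$ times the minimum power.

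Conversely, the union of the trees of any solution connects $R$. A tree within this union has power at most the cost of the solution. We finish by taking $b$ large and applying Theorem~\ref{thm:main}.
\end{proof}

\section{Conclusions}

For $\alpha\ge2$, multicast and min-power Steiner tree show the dichotomy that De Berg et al.~\cite{BNSWW} found for tours with revisits: there is an approximation scheme in the plane, while the problems are \textsc{apx}-hard in three dimensions.

Our proof does not cover $1<\alpha<2$. In this range Lemma~\ref{lem:tree} fails, and a Steiner tree can be much more expensive than an optimal multicast. It also does not cover directional antennas that are limited to one sector per station, since links can then no longer be added freely.

Finally, the exponent of our running time grows quickly with $1/\eps$. It would be interesting to know whether a running time of the form $f(\eps)\,n^{O(1)}$ is possible.

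\end{document}
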